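\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cost}{\operatorname{cost}}

\title{Counting the foldings of a de Bruijn graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A folding of the de Bruijn graph $G(n,k)$ is an equivalence relation on the words of length $k$ over $n$ letters that is preserved when a letter is shifted in. Bleak, Cameron and Olukoya counted the foldings for $k\le 2$ and posed the problem of counting them in general. We solve the asymptotic form of this problem for all $n$ and $k$. With $N=n^k$, the number of foldings is $n^N(\log N)^{-\Theta(N/k)}$ as $N\to\infty$. In particular, the binary de Bruijn graph has $2^{(1+o(1))2^k}$ foldings. The upper bound comes from encoding a folding as a list of set partitions, together with an algorithm that rebuilds the folding from the list.
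\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A$ be an alphabet with $n\ge2$ letters. The de Bruijn graph $G(n,k)$ has vertex set $A^k$. For each letter $a$, it has an edge from $w$ to the word $w\circ a$ formed by the last $k$ letters of $wa$. A \emph{folding} is an equivalence relation on $A^k$ such that $w\circ a$ and $w'\circ a$ are equivalent whenever $w$ and $w'$ are. We write $F(n,k)$ for the number of foldings.

The quotients of $G(n,k)$ by its foldings are the strongly connected automata in which every word of length $k$ is a reset word. Thus $F(n,k)$ counts these automata up to isomorphism. They belong to the classical theory of definite automata \cite{PRS}. Rhodes, Schilling and Silva studied the lattice of foldings under the name of right congruences \cite{RSS}. Bleak, Cameron and Olukoya used foldings to describe the automorphism group of the one-sided shift and its finite subgroups \cite{BCO}. They singled out the following question as ``an important and challenging problem''.

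\medskip
\noindent\textbf{Problem (\cite[Section 6]{BCO}).} Count the foldings of $G(n,k)$.
\medskip

The number $F(n,1)$ is the Bell number $B(n)$. For $F(n,2)$, a formula involving sums over set partitions is proved in \cite{BCO}, where the values $F(2,3)=30$ and $F(2,4)=1247$ are also recorded. We know of no earlier asymptotic result for $k\ge3$. Easy arguments give $B(n)^{n^{k-1}}\le F(n,k)\le B(n^k)$. For $n=2$, these bounds place $\log_2F(2,k)$ between $2^{k-1}$ and about $k2^k$.

We determine the leading term of $\log F(n,k)$ and the order of the second term. Throughout, $N=n^k$, and $o(1)$ tends to zero as $N\to\infty$, however $n$ and $k$ vary.

\medskip
\noindent\textbf{Theorem~\ref{lower}.} \textit{The number of foldings satisfies}
\[F(n,k)\ \ge\ n^N(\log N)^{-(6+o(1))N/k}.\]

\noindent\textbf{Theorem~\ref{upper}.} \textit{The number of foldings satisfies}
\[F(n,k)\ \le\ n^N(\log N)^{-(1+o(1))N/k}.\]

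Together they give
\[\log F(n,k)\sim n^k\log n\qquad\text{as } n^k\to\infty.\]
The ratios $2^{-k}\log_2F(2,k)$ are about $0.50$, $0.58$, $0.61$ and $0.64$ for $k=1,2,3,4$. The theorems show that they tend to $1$, with an error of order $(\log k)/k$. We also deduce that, for fixed $n$, almost every folding has only $O(n^k(\log k)/k)$ classes.

Our answer is asymptotic. We do not obtain an exact formula, and we locate the coefficient of the second term only between $1$ and $6$. The constant $1$ in Theorem~\ref{upper} cannot be increased, because it is attained when $k=1$.

Section~\ref{definitions} fixes notation. In Section~\ref{extensions} we count the ways to extend a folding from words of length $k-1$ to words of length $k$. Section~\ref{markers} constructs one folding with very many extensions, which gives the lower bound. Section~\ref{encoding} shows by an encoding that few foldings have many extensions, and Section~\ref{final} derives the upper bound.

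\section{Background and definitions}\label{definitions}

Logarithms are natural unless a base is shown. We put $K=k-1$. For words $w$ and $z$, let $w\circ z$ consist of the last $|w|$ letters of $wz$.

\begin{definition}[Folding]
A \emph{folding of $A^j$} is an equivalence relation $\theta$ on $A^j$ such that $w\,\theta\,w'$ implies $(w\circ a)\,\theta\,(w'\circ a)$ for all $a\in A$.
\end{definition}

We allow $j=0$, so that $F(n,0)=1$. For $1\le i\le j$, define a relation $\theta^{(i)}$ on $A^{j-i}$ by
\[u\,\theta^{(i)}\,u'\quad\Longleftrightarrow\quad uz\;\theta\;u'z\ \text{ for all } z\in A^i.\]
This is again a folding. For $i=1$ this follows from the identity $(ua)\circ b=(u\circ a)b$, and the general case follows by iteration.

\begin{definition}[Quotient graph]
Let $\eta$ be a folding of $A^K$. Its \emph{quotient graph} $(V,E)$ has the classes of $\eta$ as vertices, and $E=V\times A$. The edge $e=(v,a)$ has source $v$. Its target $t(e)$ is the class containing the words $u\circ a$ with $u\in v$.
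\end{definition}

Let $d_v$ be the indegree of $v$, and let $m_v$ be the number of words in $v$. For an edge $e=(v,a)$ we set
\[m_e=m_v,\qquad \sigma_e=\frac{n\,m_{t(e)}}{m_e}.\]

The Bell number $B(d)$ counts the partitions of a set with $d$ elements. We write $\delta(d)=d\log d-\log B(d)$, so that $\delta(1)=0$ and $\delta(d)\ge0$. The standard estimate for Bell numbers \cite[Chapter 6]{dB} gives
\begin{equation}\label{bell}
\delta(d)=d\log\log d+O(d)\qquad(d\ge2).
\end{equation}

We need two elementary inequalities. If $p_1,\dots,p_d$ are positive and sum to $1$, then the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\sum_{i=1}^d\log(1/p_i)\ge d\log d.
\end{equation}
Next, for any real $s\ge2$, the number of lists $(b_1,\dots,b_R)$ of positive integers with $\sum\log b_i\le y$ is at most
\begin{equation}\label{lists}
\exp(sy)\Big(\sum_{b\ge1}b^{-s}\Big)^R\le\exp\big(sy+3R\,2^{-s}\big).
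\end{equation}

Both of our bounds use the minimizers introduced by Schleimer, Wilkerson and Aiken \cite{SWA} and by Roberts et al.\ \cite{Ro}. A \emph{$q$-factor} of a word is an occurrence of $q$ consecutive letters in it.

\begin{definition}[Minimizer]
Fix a total order on $A^q$. The \emph{minimizer} of a run of consecutive $q$-factors is the leftmost one among those that are least in this order.
\end{definition}

Call a word \emph{repetitive} if two of its $q$-factors are equal. In a uniformly random word, two given $q$-factors are equal with probability $n^{-q}$, even if they overlap. Hence, among the words of any one length at most $k$, the fraction that are repetitive is at most $k^2n^{-q}$. If a word is not repetitive and the order on $A^q$ is uniformly random, then the minimizer of a run is uniformly distributed over that run.

\section{Counting extensions}\label{extensions}

For a folding $\eta$ of $A^K$, define
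\[W(\eta)=\prod_{v\in V}B(d_v),\qquad Y(\eta)=N\log n-\sum_{v\in V}d_v\log d_v.\]
These definitions give
\begin{equation}\label{logW}
\log W(\eta)=N\log n-Y(\eta)-\sum_{v\in V}\delta(d_v).
\end{equation}

The first lemma is a form of state splitting \cite{Wi}. For $k=2$, the same decomposition underlies the formula in \cite{BCO}.

\begin{lemma}\label{split}
With $\eta$ ranging over the foldings of $A^K$, we have
\[\max_\eta W(\eta)\le F(n,k)\le\sum_\eta W(\eta).\]
\end{lemma}

\begin{proof}
Identify the edge $(v,a)$ with the set $\{ua:u\in v\}$. The edges then partition $A^k$. The edges with target $v$ partition the $nm_v$ words whose last $K$ letters form a word of $v$.

Choose a partition of the incoming edges at every vertex, and replace each block by the union of its edges. We call the resulting equivalence relation on $A^k$ an \emph{extension} of $\eta$. There are $W(\eta)$ extensions.

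Suppose that $w$ and $w'$ are equivalent in an extension. Their suffixes $u,u'$ of length $K$ are $\eta$-equivalent. So $w\circ a=ua$ and $w'\circ a=u'a$ lie in one edge. Thus every extension is a folding.

Conversely, let $\theta$ be a folding of $A^k$, and take $\eta=\theta^{(1)}$. By the definition of $\eta$, each edge lies inside one class of $\theta$. Since $\theta$ is a folding, $\theta$-equivalent words have $\eta$-equivalent suffixes. Hence $\theta$ is an extension of $\eta$.
\end{proof}

The next identity limits how large the indegrees can be.

\begin{lemma}\label{identity}
Every folding $\eta$ of $A^K$ satisfies
\[\sum_{e\in E}m_e\log\sigma_e=N\log n,\qquad Y(\eta)\ge\sum_{e\in E}(m_e-1)\log\sigma_e\ge0.\]
Consequently $\log F(n,k)\le2n^k\log n$.
\end{lemma}

\begin{proof}
The numbers $m_e$ sum to $nm_v$ over the edges entering $v$, and also over the edges leaving $v$. Therefore $\sum_em_e\log m_{t(e)}=\sum_em_e\log m_e$. As $\sum_em_e=N$, the identity follows.

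The numbers $1/\sigma_e$ sum to $1$ over the edges entering any vertex. So $\sigma_e\ge1$, and \eqref{amgm} gives $\sum_e\log\sigma_e\ge\sum_vd_v\log d_v$. Subtracting this from the identity gives the bound on $Y(\eta)$.

By \eqref{logW} we now have $W(\eta)\le n^N$. Lemma~\ref{split} gives $F(n,k)\le n^NF(n,k-1)$, and the last claim follows by induction on $k$.
\end{proof}

\section{The marker construction}\label{markers}

By \eqref{logW}, a folding has many extensions if $Y(\eta)=0$ and few edges enter vertices of indegree greater than $1$. We build such a folding from an automaton that forgets its oldest letters rarely, and forgets many of them at once.

\begin{theorem}\label{lower}
The number of foldings satisfies
\[F(n,k)\ \ge\ n^N(\log N)^{-(6+o(1))N/k}.\]
\end{theorem}

Let $\ell$ and $q$ be positive integers with $3\ell+q\le k$, and fix an order on $A^q$. A word of length $\ell+q$ has $\ell+1$ factors of length $q$. Call it a \emph{marker} if their minimizer is the first or the last of them. Let $\rho$ be the fraction of words of length $\ell+q$ that are markers. By averaging over orders, we may choose the order so that
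\begin{equation}\label{density}
\rho\le\frac2{\ell+1}+k^2n^{-q}.
\end{equation}

For $u=u_1\cdots u_K$ and $1\le i\le\ell$, say that position $i$ is \emph{marked} if
\[u_{\ell+i}\,u_{\ell+i+1}\cdots u_{2\ell+q+i-1}\]
is a marker. The marks do not depend on the first $\ell$ letters of $u$. Markers are known as charged contexts, and the following property of them is standard; see \cite{ZKM}.

\begin{lemma}\label{hit}
Every word in $A^K$ has a marked position.
\end{lemma}

\begin{proof}
Suppose that none of the $\ell$ windows displayed above is a marker. Then two consecutive windows have the same minimizer, namely the minimizer of their overlap. So one $q$-factor is the minimizer of all $\ell$ windows. It is not the last $q$-factor of the first window, so it is the first $q$-factor of some window. That window is a marker, a contradiction.
\end{proof}

Let $i(u)$ be the first marked position of $u$. Declare $u\,\eta\,u'$ if the two words agree in positions $i(u),\dots,K$. Such words have the same marks. Hence $\eta$ is an equivalence relation, and the class of $u$ has $n^{i(u)-1}$ elements.

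\begin{lemma}\label{construction}
The relation $\eta$ is a folding with $Y(\eta)=0$. Exactly $\rho N$ edges enter vertices of indegree greater than $1$.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be distinct equivalent words. Then $i(u)\ge2$, and shifting gives $i(u\circ a)=i(u)-1$. The words $u\circ a$ and $u'\circ a$ agree from this position on. So $\eta$ is a folding.

Let $v$ be a class of size $n^{i-1}$. The $n^i$ words of $A^k$ with suffix in $v$ agree outside their first $i\le\ell$ letters. Their prefixes of length $K$ therefore have the same marks.

If position $1$ is marked in these prefixes, then each prefix is a class by itself. In this case $n^i$ edges enter $v$, each with $m_e=1$ and $\sigma_e=n^i$. Otherwise the first marked position of the prefixes is $i+1$, and they form one class. In this case one edge enters $v$, with $m_e=n^i$ and $\sigma_e=1$.

In both cases $\sum_{t(e)=v}m_e\log\sigma_e=d_v\log d_v$. So $Y(\eta)=0$ by Lemma~\ref{identity}. The edges of the first kind correspond to the words $ua$ in which position $1$ of $u$ is marked, and there are $\rho N$ such words.
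\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{lower}}]
By passing to subsequences, we may assume that $k$ is fixed and $n\to\infty$, or that $k\to\infty$.

If $k\le3$, apply Lemma~\ref{split} to the equality relation on $A^K$. This gives $F(n,k)\ge B(n)^{N/n}$, which suffices by \eqref{bell}.

Otherwise, take $q=1$ if $k$ is fixed and $q=\lceil4\log_2k\rceil$ if $k\to\infty$. Put $\ell=\lfloor(k-q)/3\rfloor$. Since $3(\ell+1)\ge k-q+1$, inequality \eqref{density} gives $\rho\le(6+o(1))/k$. All indegrees are at most $N$. So \eqref{bell}, \eqref{logW} and Lemma~\ref{construction} give
\[\log W(\eta)\ge N\log n-\rho N\big(\log\log N+O(1)\big).\]
Lemma~\ref{split} completes the proof.
\end{proof}

\section{Encoding foldings}\label{encoding}

To bound $\sum_\eta W(\eta)$, we group the foldings according to how far $W(\eta)$ must fall below $n^N$. Put
\[\beta(d)=\begin{cases}(d-1)\log2,&d\le2,\\[2pt](d-1)\log2+\frac d2\log\frac65,&d\ge3.\end{cases}\]
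We have
\begin{equation}\label{betadelta}
\beta(d)\le\delta(d)\qquad(d\ge1).
\end{equation}
For $d\le4$ this follows from the values $B(d)=1,2,5,15$. For $d\ge5$ we use $\delta(d)\ge\log(d^d/d!)$. This lower bound exceeds $3.25>\beta(5)$ at $d=5$. Its increments $d\log(1+1/d)$ exceed $0.9$, while those of $\beta$ are less than $0.8$.

The \emph{defect} of a folding $\eta$ of $A^K$ is
\[X(\eta)=Y(\eta)+\sum_{v\in V}\beta(d_v).\]
By \eqref{logW} and \eqref{betadelta}, we have $W(\eta)\le n^N\exp(-X(\eta))$. The main result of this section is that the number of foldings with defect at most $x$ grows at a smaller exponential rate than $\exp(x)$.

\begin{theorem}\label{count}
There are absolute constants $\varepsilon\in(0,1)$ and $C$ with the following property. For all $n\ge2$, $k\ge1$ and $x\ge0$, the number of foldings $\eta$ of $A^K$ with $X(\eta)\le x$ is at most
\[\exp\big((1-\varepsilon/2)x+CN/k\big).\]
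\end{theorem}

The proof has three parts.
\begin{enumerate}[-]
\item We divide $A^K$ into \emph{families}, each of which is partitioned by $\eta$. The total cost of these partitions is at most the defect.
\item We record the partitions in a list. The families depend on $\eta$, so we order the list in such a way that each family can be recognized before its partition is needed.
\item We give an algorithm that recovers $\eta$ from this list and a small amount of additional data.
\end{enumerate}

Assume that $k\ge2$, fix $\eta$, and write $X=X(\eta)$ and $Y=Y(\eta)$. Since $\sum_v(d_v-1)=(n-1)|V|$, we have
\begin{equation}\label{size}
|V|\log2\le X,\qquad |E|=n|V|\le3X.
\end{equation}

\begin{definition}[Family]
Two words $w,w'\in A^K$ are in the same \emph{family} if $(w\circ a)\,\eta\,(w'\circ a)$ for all $a\in A$.
\end{definition}

Each family $f$ is a union of classes of $\eta$. These classes form a partition $P_f$ of $f$.

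Let $P$ be any partition of a set of size $g$, with block sizes $m_1,\dots,m_c$. Define
\[\Phi(P)=\sum_{i=1}^cm_i\log\frac g{m_i}-c\log c,\qquad\cost(P)=2\Phi(P)+\log\frac1{y_c},\]
where $y_1=1/2$, $y_2=1/4$, and $y_c=(5/12)^c$ for $c\ge3$. By \eqref{amgm},
\begin{equation}\label{phi}
\Phi(P)\ge\sum_{i=1}^c(m_i-1)\log\frac g{m_i}\ge0.
\end{equation}

We prepare the encoding with four lemmas. The first compares cost with defect.

\begin{lemma}\label{budget}
The sum of $\cost(P_f)$ over all families $f$ is at most $X$.
\end{lemma}

\begin{proof}
Let $f$ be a family with $g$ words and $c$ classes, and let $a$ be a letter. The $c$ edges with letter $a$ that leave the classes of $f$ have a common target $v$, and $g\le nm_v$. Give each of these edges the weight $p_e=g/(cnm_v)$. Summing over these $c$ edges, we find
\[\sum_e\Big(m_e\log\sigma_e-\log\frac1{p_e}\Big)=\Phi(P_f)+(g-c)\log\frac{nm_v}g\ge\Phi(P_f).\]
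The weights of all edges entering a vertex sum to $1$. Hence $\sum_{e\in E}\log(1/p_e)\ge\sum_vd_v\log d_v$ by \eqref{amgm}. Summing the display over $f$ and $a$, and using Lemma~\ref{identity}, we obtain
\[Y\ge n\sum_f\Phi(P_f)\ge2\sum_f\Phi(P_f).\]

If a family has $c\ge3$ classes, then all $nc$ edges leaving its classes enter vertices of indegree at least $3$. Writing $c_f$ for the number of classes in $f$, we get
\[\sum_v\beta(d_v)\ge(n-1)|V|\log2+\frac n2\log\frac65\sum_{f:\,c_f\ge3}c_f\ \ge\ \sum_f\log\frac1{y_{c_f}}.\]
Adding the two bounds proves the lemma.
\end{proof}

The second lemma says that a partition can be described using strictly less information than its cost. The term $\log\frac65$ was included in $\beta$ for this purpose.

\begin{lemma}\label{kraft}
There is an absolute constant $\varepsilon\in(0,1/4)$ such that, for every $g\ge1$,
\[\sum_P\exp\big(-(1-\varepsilon)\cost(P)\big)\le1,\]
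where $P$ ranges over the partitions of $\{1,\dots,g\}$.
\end{lemma}

\begin{proof}
For a composition $\mathbf m=(m_1,\dots,m_c)$ of $g$, put $Q(\mathbf m)=\prod_i(m_i/g)^{m_i}$. A partition with these block sizes has $\exp(-\Phi)=c^cQ(\mathbf m)$. Let $T_c$ be the sum of $\exp(-2\Phi(P))$ over the partitions with $c$ blocks. Then $T_1=1$, and
\[T_c=\frac{c^{2c}}{c!}\sum_{\mathbf m}\binom g{m_1,\dots,m_c}Q(\mathbf m)^2.\]

Let $2\le c\le g$ and $j=c-1$. The sequence $m^{2m}/m!$ is log-convex, because its successive ratios $(m+1)(1+1/m)^{2m}$ increase. So the largest of the $\binom{g-1}j$ summands occurs at $\mathbf m=(1,\dots,1,g-j)$. This gives
\[T_c\le\frac{(j+1)^{2j+1}}{j^{2j}}\cdot\frac{g-j}g\cdot\left[\binom gj\Big(\frac jg\Big)^j\Big(1-\frac jg\Big)^{g-j}\right]^2.\]
The ratio of $m!$ to $\sqrt{2\pi m}\,m^m\exp(-m)$ decreases to $1$. Hence the square in this formula is at most $g/(2\pi j(g-j))$, and
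\[T_c\le\frac1{2\pi}\Big(1+\frac1j\Big)^{2j+1}\le\frac4\pi.\]
Now
\[y_1+\frac4\pi\sum_{c\ge2}y_c=\frac12+\frac4\pi\Big(\frac14+\frac{125}{1008}\Big)<0.98.\]
By continuity there is an absolute constant $\mu>1$ such that, for all $g$,
\begin{equation}\label{sum1}
\sum_P\mu^cy_c\exp(-2\Phi(P))\le1.
\end{equation}
Here and below, $c$ denotes the number of blocks of $P$.

We next prove a cruder bound with a smaller multiple of $\Phi$. Since $\binom g{m_1,\dots,m_c}Q(\mathbf m)\le1$, the partitions with $c$ blocks satisfy
\[\sum_P\exp\big(-\tfrac32\Phi(P)\big)\le\frac{c^c}{c!}\sum_{\mathbf m}\exp\big(-\tfrac12\Phi(\mathbf m)\big).\]
If $m_r$ is a largest part, then all other parts are at most $g/2$. So \eqref{phi} gives $\Phi(\mathbf m)\ge\sum_{i\ne r}(m_i-1)\log2$. Summing over $r$ and over the other parts, we bound the right side by $\exp(c)\,c\,(2+\sqrt2)^{c-1}\le c\,10^c$. Therefore, summing over all partitions,
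\begin{equation}\label{sum2}
\sum_P40^{-c}\exp\big(-\tfrac32\Phi(P)\big)\le\sum_{c\ge1}c\,4^{-c}<1.
\end{equation}

Choose $\varepsilon\in(0,1/4)$ with $\mu^{1-4\varepsilon}40^{-4\varepsilon}\ge1$. H\"older's inequality, applied to \eqref{sum1} and \eqref{sum2} with weights $1-4\varepsilon$ and $4\varepsilon$, gives
\[\sum_Py_c^{1-4\varepsilon}\exp\big(-2(1-\varepsilon)\Phi(P)\big)\le1.\]
The lemma follows because $y_c^{1-\varepsilon}\le y_c^{1-4\varepsilon}$.
\end{proof}

From now on $\varepsilon$ is the constant of Lemma~\ref{kraft}. Our decoding algorithm must know the size of a family before reading its partition. The remaining two lemmas bound the information needed to supply these sizes.

\begin{lemma}\label{sqrt}
The sum of $\sqrt{|f|}$ over all families $f$ is at most $7X$.
\end{lemma}

\begin{proof}
Grouping edges by their targets gives
\[\sum_e\sqrt{\frac{nm_e}{\sigma_e}}=\sum_e\frac{m_e}{\sqrt{m_{t(e)}}}=n\sum_v\sqrt{m_v}=\sum_e\sqrt{m_e}.\]
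For $m,\sigma\ge1$ we have $\sqrt m\,(1-\sigma^{-1/2})\le1+(m-1)\log\sigma$. By Lemma~\ref{identity} and \eqref{size}, it follows that
\[(n-\sqrt n)\sum_v\sqrt{m_v}=\sum_e\sqrt{m_e}\,\big(1-\sigma_e^{-1/2}\big)\le|E|+Y\le4X.\]
Since $n-\sqrt n>4/7$, we get $\sum_v\sqrt{m_v}\le7X$. Each family is a union of classes, and the square root is subadditive.
\end{proof}

Given $L\le K$, call a family \emph{scattered} if its words do not all have the same last $L$ letters.

\begin{lemma}\label{scattered}
For every $\alpha>0$ there are constants $\gamma\in(0,1/4)$, $k_\alpha$ and $C_\alpha$, depending only on $\alpha$, with the following property. If $k\ge k_\alpha$ and $L=\lfloor\gamma K\rfloor$, then
\[\sum_{f\text{ scattered}}\log|f|\le\alpha X+C_\alpha N/k.\]
\end{lemma}

\begin{proof}
Choose an integer $M\ge8$ with $7(\log M)/\sqrt M\le\alpha/2$. By Lemma~\ref{sqrt}, the families with more than $M$ words contribute at most $\alpha X/2$. We must count the scattered families with at most $M$ words.

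Put $h=\lfloor K/4\rfloor$, and take $k$ so large that $h\ge K/5$ and $2^{h/4}\ge M$. Let $(a_i)_{i\in\mathbb Z}$ be independent uniform letters, and let $w_i=a_{i-K+1}\cdots a_i$. Let $e_i$ be the edge that leaves the class of $w_i$ with letter $a_{i+1}$. Then $e_i$ equals a given edge $e$ with probability $m_e/N$. By Lemma~\ref{identity}, the mean of $\log\sigma_{e_i}$ is $\log n$. Markov's inequality gives
\begin{equation}\label{markov}
\Pr\big(\sigma_{e_i}>n^{h/4}\big)\le4/h.
\end{equation}

Call a time $i$ \emph{bad} if $w_i$ lies in a scattered family with at most $M$ words and $\sigma_{e_i}\le n^{h/4}$. For a bad time $i$, choose a word $u_i$ in that family whose last $L$ letters differ from those of $w_i$. Index the positions of both words by $i-K+1,\dots,i$, and let $j(i)\in(i-L,i]$ be the last position where they differ.

For $i\le i'\le i+h$, the word $u_i\circ a_{i+1}\cdots a_{i'}$ still differs from $w_{i'}$, because $L+h\le K$. The last difference is still at $j(i)$. When $i'>i$, the two words are $\eta$-equivalent. We draw two conclusions.

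First, there are at most $ML$ bad times in $[1,h]$. Indeed, let $i'$ be the last of them. Distinct values of $j(i)$ give distinct words in the family of $w_{i'}$, so there are at most $M$ values. Each value comes from at most $L$ times $i$.

Second, suppose that $i\in[1,h]$ is bad. Then $m_e\ge2$ for each of the edges $e_{i+1},\dots,e_{i+h}$. Moreover $m_{e_{i+1}}=\sigma_{e_i}m_{e_i}/n\le Mn^{h/4}\le n^{h/2}$, so
\[\sigma_{e_{i+1}}\cdots\sigma_{e_{i+h}}=n^h\,\frac{m_{e_{i+h+1}}}{m_{e_{i+1}}}\ge n^{h/2}.\]
Let $Z$ be the sum of $\log\sigma_{e_r}$ over the times $r\in[1,2h]$ with $m_{e_r}\ge2$. We have shown that a bad time in $[1,h]$ forces $Z\ge(h/2)\log n$. On the other hand, Lemma~\ref{identity} gives
\[\mathbb EZ=\frac{2h}N\sum_{e:\,m_e\ge2}m_e\log\sigma_e\le\frac{4hY}N.\]
So $[1,h]$ contains a bad time with probability at most $8Y/(N\log n)\le12X/N$.

By the two conclusions and stationarity, a given time is bad with probability at most $12MLX/(hN)$. Together with \eqref{markov}, this shows that there are at most $(4N+12MLX)/h$ scattered families with at most $M$ words. Each contributes at most $\log M$, and $L/h\le5\gamma$. It suffices to choose $\gamma$ with $60\gamma M\log M\le\alpha/2$.
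\end{proof}

We can now describe the encoding. Choose $s\ge2$ with $9\cdot2^{-s}\le\varepsilon/8$, and put $\alpha=\varepsilon/(8s)$. Take $\gamma$ from Lemma~\ref{scattered}, and set
\[L=\lfloor\gamma K\rfloor,\qquad q=\lceil6\log_2k\rceil,\qquad\ell=L-2q+1.\]
We assume that $k$ exceeds a large absolute constant. In particular $\ell>q$.

Fix an order on $A^q$, to be chosen later. The last $L$ letters of a word $w\in A^K$ contain $\ell+q$ factors of length $q$, which we number from the left. Let $p(w)\in[1,\ell]$ be the number of the minimizer of the first $\ell$ of them. Call $w$ \emph{safe} if the minimizer of all $\ell+q$ factors has its number in $[q+1,\ell]$. Both $p(w)$ and safety depend only on the last $L$ letters of $w$, and not on $\eta$. If $w$ is safe, then
\begin{equation}\label{descent}
p(w\circ z)=p(w)-|z|\qquad\text{whenever }|z|\le q.
\end{equation}

Arrange $A^K$ in a sequence. The safe words come first, in increasing order of $p$, with ties broken lexicographically. The unsafe words follow in lexicographic order. This sequence numbers the words of each family $f$, so we may regard $P_f$ as a partition of $\{1,\dots,|f|\}$.

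Within each family, rank the classes $1,2,\dots$ by decreasing size, breaking ties by their first words. The \emph{label} $\lambda(w)$ is the word $w$ itself if the class of $w$ is a singleton. Otherwise it is the rank of that class. Two words are $\eta$-equivalent exactly when they have the same family and the same label.

\medskip
\noindent\textbf{The encoding:} We record five items.
\begin{enumerate}[(a)]
\item The order on $A^q$.
\item The folding $\eta^{(q)}$ of $A^{K-q}$.
\item The labels of the unsafe words.
\item The list of the numbers $1+|f|-g_f$. Here $f$ runs through the families that contain a safe word, in the order of their first words. The number $g_f$ counts those safe words of $f$ for which $p$ is smallest.
\item The list of the partitions $P_f$, for the same families in the same order.
\end{enumerate}

The following test lets us recognize families while only some of the labels are known.

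\begin{lemma}\label{test}
Two words $w,w'\in A^K$ are in the same family if and only if both of the following hold.
\begin{enumerate}[(i)]
\item Their suffixes of length $K-q$ are $\eta^{(q)}$-equivalent.
\item $\lambda(w\circ z)=\lambda(w'\circ z)$ for all words $z$ with $1\le|z|<q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w\sim_iw'$ if $(w\circ z)\,\eta\,(w'\circ z)$ for all $z\in A^i$. The classes of $\sim_1$ are the families, and $w\sim_qw'$ is condition (i). The relation $w\sim_{i+1}w'$ says that $w\circ z$ and $w'\circ z$ share a family for every $z\in A^i$. So $w\sim_iw'$ holds exactly when $w\sim_{i+1}w'$ and $\lambda(w\circ z)=\lambda(w'\circ z)$ for all $z\in A^i$. Apply this for $i=1,\dots,q-1$.
\end{proof}

\noindent\textbf{The decoding algorithm:} Item (a) determines $p$ and the safe words. Item (c) labels the unsafe words. For $j=1,\dots,\ell$, we carry out three steps.
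\begin{enumerate}[Step 1.]
\item Use Lemma~\ref{test} to sort the safe words with $p(w)\le j$ into families.
\item Take the families that have just appeared for the first time, in the order of their first words. For each such family $f$, exactly $g_f$ of its words have appeared. Remove the first remaining entry of (d), and compute $|f|$ from it. Then remove the first remaining entry of (e), which is $P_f$.
\item Label each safe word with $p(w)=j$, using the partition of its family.
\end{enumerate}

To see that these steps can be carried out, suppose that the unsafe words and the safe words with $p(w)<j$ have been labeled. By \eqref{descent}, this includes every label needed in Step 1. After Step 1 we know the number of each safe word with $p(w)=j$ within its family, since all earlier words of that family have appeared. This number and $P_f$ determine the label in Step 3.

At the end all labels are known. Lemma~\ref{test} then gives all the families, and the families and labels give $\eta$.

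\begin{proof}[\textbf{Proof of Theorem~\ref{count}}]
By Lemma~\ref{identity}, the total number of foldings of $A^K$ is at most $\exp(2n^K\log n)\le\exp(N)$. This proves the theorem when $k$ is bounded. So we may assume that $k$ exceeds a large absolute constant, and use the encoding. Let $X(\eta)\le x$. We bound the number of possibilities for each item.

There are $(n^q)!\le\exp(qn^{q+1})\le\exp(N/k)$ possibilities for (a). By Lemma~\ref{identity}, there are at most $\exp(2n^{K-q}\log n)\le\exp(N/k)$ possibilities for (b).

We write (c) as a list of positive integers $b(w)$ indexed by $A^K$. Put $b(w)=1$ if $w$ is safe. If $w$ is unsafe, put
\[b(w)=\begin{cases}1,&\lambda(w)=1,\\2,&\lambda(w)=w,\\r+1,&\lambda(w)\text{ is a rank }r\ge2.\end{cases}\]
Suppose that $w$ has a class of size $m$ and a family of size $g$. Let $\omega(w)=\log2$ if $m=1$, and $\omega(w)=2\log(g/m)$ otherwise. The rank of the class is at most $g/m$, so $\log b(w)\le\omega(w)$. The numbers $\omega(w)$ do not depend on the order on $A^q$, and each is at most $2k\log n$. By \eqref{size}, \eqref{phi} and Lemma~\ref{budget},
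\[\sum_w\omega(w)\le|V|\log2+4\sum_f\Phi(P_f)\le3x.\]

Under a random order, a word that is not repetitive is unsafe with probability $2q/(\ell+q)$. The repetitive words form a fraction at most $k^2n^{-q}\le k^{-4}$ of $A^K$. We may therefore choose the order in (a), depending on $\eta$, so that
\[\sum_w\log b(w)\le\sum_{w\text{ unsafe}}\omega(w)\le\frac{6qx}\ell+\frac N{k^3}.\]
Now apply \eqref{lists} with $q$ in place of $s$. For large $k$, the logarithm of the number of possibilities for (c) is at most
\[\frac{6q^2x}\ell+\frac{qN}{k^3}+\frac{3N}{k^6}\le\frac{\varepsilon x}8+\frac Nk.\]

By \eqref{size}, list (d) has at most $\lfloor3x\rfloor$ entries. We pad it with $1$'s to this length, which does not affect the decoding. If a listed family is not scattered, then all its words are safe and have the same value of $p$, so its entry is $1$. Every entry is at most $|f|$. By Lemma~\ref{scattered} and \eqref{lists}, the logarithm of the number of possibilities for (d) is at most
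\[s\big(\alpha x+C_\alpha N/k\big)+9x\,2^{-s}\le\frac{\varepsilon x}4+\frac{sC_\alpha N}k.\]

Finally, fix items (a)--(d), and run the decoding algorithm without (e). Whenever it asks for a partition of $\{1,\dots,g\}$, draw one at random, giving each $P$ probability at least $\exp(-(1-\varepsilon)\cost(P))$. Lemma~\ref{kraft} makes this possible. We abandon the run if some step cannot be carried out. By Lemma~\ref{budget}, each folding that has defect at most $x$ and these four items is produced with probability at least $\exp(-(1-\varepsilon)x)$. So there are at most $\exp((1-\varepsilon)x)$ such foldings.

The product of the five bounds is $\exp\big((1-5\varepsilon/8)x+O(N/k)\big)$, which proves the theorem.
\end{proof}

\section{The upper bound}\label{final}

It remains to sum the numbers of extensions. Theorem~\ref{count} uses only part of the loss in \eqref{logW}, and the rest gives the second term of our estimate.

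\begin{theorem}\label{upper}
The number of foldings satisfies
\[F(n,k)\ \le\ n^N(\log N)^{-(1+o(1))N/k}.\]
\end{theorem}

\begin{proof}
Grouping the foldings $\eta$ of $A^K$ by $\lceil X(\eta)\rceil$ and applying Theorem~\ref{count}, we obtain
\begin{equation}\label{total}
\sum_\eta\exp\big(-(1-\varepsilon/4)X(\eta)\big)\le\exp\big(O(N/k)\big).
\end{equation}
Put $\psi(d)=\delta(d)-(1-\varepsilon/4)\beta(d)$. Equation \eqref{logW} becomes
\begin{equation}\label{rewrite}
\log W(\eta)=N\log n-(1-\varepsilon/4)X(\eta)-\Big(\frac\varepsilon4Y(\eta)+\sum_v\psi(d_v)\Big).
\end{equation}

Let $\kappa=(\log\log N)/\log N$, and fix $\xi\in(0,1)$. We claim that, for large $N$,
\[\psi(d)\ge(1-\xi)\,\kappa\,d\log d\qquad(1\le d\le N).\]
By \eqref{bell}, there is a constant $d_0\ge16$ such that $\psi(d)\ge(1-\xi)d\log\log d$ for $d\ge d_0$. The function $(\log\log d)/\log d$ decreases for $d\ge16$, so the claim holds for $d_0\le d\le N$. For $2\le d<d_0$ it holds because $\psi(d)>0$ by \eqref{betadelta}, while $\kappa\to0$. For $d=1$ both sides vanish.

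We also have $\varepsilon/4\ge\kappa$ for large $N$, and $Y(\eta)\ge0$. So the last bracket in \eqref{rewrite} is at least
\[(1-\xi)\kappa\Big(Y(\eta)+\sum_vd_v\log d_v\Big)=(1-\xi)\kappa N\log n=(1-\xi)\frac Nk\log\log N.\]
Lemma~\ref{split} and \eqref{total} now give
\[\log F(n,k)\le N\log n-(1-\xi)\frac Nk\log\log N+O(N/k).\]
Since $\xi$ was arbitrary, the theorem follows.
\end{proof}

The same estimates bound the size of a typical quotient automaton.

\begin{corollary}
As $N\to\infty$, all but $o(F(n,k))$ foldings of $A^k$ have $O(N(\log\log N)/k)$ classes. For fixed $n$, this bound is $O(n^k(\log k)/k)$.
\end{corollary}

\begin{proof}
Let $x=28N(\log\log N)/(\varepsilon k)$. Since $W(\eta)\le n^N\exp(-X(\eta))$, inequality \eqref{total} shows that the foldings $\eta$ with $X(\eta)>x$ have at most
\[n^N\exp\big(-\varepsilon x/4+O(N/k)\big)=n^N(\log N)^{-(7+o(1))N/k}\]
extensions in total. By Theorem~\ref{lower}, this is $o(F(n,k))$. Every other folding of $A^k$ extends some $\eta$ with $X(\eta)\le x$. Its classes are unions of edges, so by \eqref{size} it has at most $3x$ classes.
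\end{proof}

\end{document}
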